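\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zz}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gpd}{n\mathit{StrGpd}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{The realization functors of strict $n$-groupoids, and their
homotopy types}

Simpson \cite{Simpson} proved that the $3$-type of $S^2$ is not the
realization of a strict $3$-groupoid. Here and below, groupoids are those of
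Kapranov and Voevodsky \cite{KV}: compositions and identities are strict, but
inverses need only exist up to higher cells. The strength of his theorem is
that it applies to every \emph{realization functor}, that is, to every functor
to spaces which preserves homotopy groups in a natural way. He left aside the
question whether two such functors must agree, and the theorem excludes one
homotopy type without saying which ones remain. In this paper we find all
realization functors, in every dimension $n\leq\infty$, and the homotopy types
obtained from each of them.

Realization functors turn out not to be unique. \emph{Up to equivalence they
correspond bijectively to the sequences of integers $e=(e_i)_{2\leq i\leq n}$}
(Theorem \ref{main}). The functor $\Re_e$ attached to $e$ is given by an
explicit formula, and the standard realization corresponds, up to signs, to
$e=(1,1,\ldots)$. A connected $n$-type is a value of $\Re_e$ exactly when the
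Hurewicz map of its universal cover is split by an equivariant chain map to a
complex satisfying a divisibility condition (Theorem \ref{image}). Moreover,
\emph{every value of $\Re_e$ is a value of $\Re_{e'}$ if and only if $e'_i$
divides $e_i$ for all $i$} (Theorem \ref{compare}). So the class of realizable
homotopy types does depend on the functor, and even determines it up to signs.
There are infinitely many such classes for $n\geq 2$, and continuum many for
$n=\infty$; the standard one contains all the others. Finally we remove the
hypothesis from Simpson's refutation of the main claim of \cite{KV}: for
$n\geq 3$ there is \emph{no equivalence whatever} between the homotopy
categories of strict $n$-groupoids and of $n$-types (Theorem \ref{noequiv}).

After some recollections, we show that a simply connected groupoid is
naturally equivalent to a component of the groupoid attached to a chain
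complex. By passing to universal covers we deduce that a realization functor
is determined by its restriction to chain complexes, and we construct the
$\Re_e$. The central step is to classify these restrictions, which is done with
the Yoneda lemma. The remaining sections draw the consequences.

For the classifying space of a crossed complex, Brown and Higgins \cite{BH}
showed that the universal cover is a product of Eilenberg--Mac Lane spaces, a
result which they attribute to Loday. Strong \cite{Strong} has studied the
adjunction between spaces and crossed complexes which goes with this
classifying space. The work closest to ours is that of Ara \cite{Ara}. He
allows an arbitrary realization functor, and proves that the simply connected
$\infty$-groupoids with strict inverses give exactly the products of
Eilenberg--Mac Lane spaces. He also treats simply connected $3$-groupoids with
weak inverses. He leaves open the case of a general fundamental group, with
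either kind of inverse. The dependence on the functor is invisible in these
results, since all the $\Re_e$ have the same simply connected values.

Several of our tools come from earlier work. The reduction to one object and
one $1$-cell, followed by the Eckmann--Hilton argument, is taken from
\cite{Simpson}. The passage from there to chain complexes is carried out in
\cite{Ara} when inverses are strict. We use the abelianization of higher
categories \cite{Steiner} and its derived functor, M\'etayer's polygraphic
homology (see \cite{Guetta}). The method of \S 4, where product-preserving
functors are resolved by representable ones, is familiar from synthetic spectra
\cite{Pstragowski}. What is new here is the family $\Re_e$, the proof that there
are no other realization functors, and the determination of their images.

The origin of the integers $e_i$ is easy to describe. A chain complex $C$ is
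spliced together from the extensions $0\to Z_k\to C_k\to dC_k\to 0$, where $Z_k$
is the group of cycles. Replacing the $k$-th extension by $e_k$ times itself is
a functorial operation which leaves the homology unchanged. It does not change
the quasi-isomorphism type of a complex of abelian groups. When a fundamental
group acts, however, it rescales the Postnikov invariants.

\section{Strict $n$-groupoids and chain complexes}

This section fixes notation and collects the known results that we use. Higher
categories and their morphisms are strict. We write $A_k$ for the set of
$k$-cells of an $\infty$-category $A$, $s$ and $t$ for source and target, and
$u\ast_jv$ for the composite along a $j$-dimensional boundary ($v$ first). In
formulas a cell may stand for one of its iterated identities. An $n$-category
has only identities above dimension $n$. Write $u\sim v$ if there is a cell
$u\to v$.

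We call $A$ a \emph{groupoid} if for each cell $u:a\to b$ there is a cell
$v:b\to a$ such that both composites are $\sim$ to identities. Then $\sim$ is
an equivalence relation, called homotopy. The truncation $\tau_{\leq k}A$ is
the $k$-groupoid obtained by identifying homotopic $k$-cells. We put
$\pi_0A=\tau_{\leq0}A$ and $\Pi A=\tau_{\leq 1}A$. For an object $x$, the group
$\pi_k(A,x)$ consists of the homotopy classes of $k$-cells whose source and
target are the identity $(k-1)$-cell of $x$. An \emph{equivalence} is a morphism
which is bijective on $\pi_0$ and on all the $\pi_k(A,x)$. ``Simply connected''
includes nonempty and connected.

By \cite[Theorem 2.1]{Simpson} these are the groupoids and equivalences of
\cite{KV}, and they have the following two properties. (For $n=\infty$, apply
that theorem to the truncations.)
\begin{itemize}
\item[(G1)] If $u:a\to b$ is a $(j+1)$-cell, then
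$u\ast_j-:\Hom(a,a)\to\Hom(a,b)$ is an equivalence.
\item[(G2)] A morphism $f$ is an equivalence if and only if it is surjective up
to homotopy on objects, and on the cells $f(a)\to f(b)$ for each parallel pair
$a,b$.
\end{itemize}

Chain complexes are in degrees $\geq0$, and $M[i]$ denotes $M$ placed in degree
$i$. We write $\tau_{\geq i}C$ for the subcomplex $\cdots\to C_{i+1}\to Z_i$,
and $\tau_{\leq i}C$ for the quotient $C_i/dC_{i+1}\to C_{i-1}\to\cdots$. Let
$|C|$ be the geometric realization of the simplicial abelian group
$m\mapsto\Hom(N\Delta^m,C)$, where $N$ denotes normalized chains.

Chain complexes are equivalent to abelian group objects in $\infty$-categories
\cite{Bourn}. The $\infty$-category $\nu C$ attached to $C$ has as $k$-cells the
families $(c_0^\pm,\ldots,c_{k-1}^\pm,c_k)$ of chains of the indicated degrees
with $dc_j^\pm=c^+_{j-1}-c^-_{j-1}$, where $c_k^\pm=c_k$. All its cells are
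strictly invertible. At every base point $y\in C_0$ we have
$$
\pi_k(\nu C,y)=H_k(C)=\pi_k(|C|,y)\qquad(k\geq0).
$$
When $H_0(C)=\zz$, a subscript $1$, as in $(\nu C)_1$ or $|C|_1$, denotes the
component indexed by $1$.

The functor $\nu$ has a left adjoint $\lambda$ \cite{Steiner,Guetta}. The group
$(\lambda A)_k$ has generators $[u]$ for $u\in A_k$ and relations
$[u\ast_jv]=[u]+[v]$, and $d[u]=[tu]-[su]$. Identity cells have class zero, and
$H_0(\lambda A)$ is free on $\pi_0A$. The unit $A\to\nu\lambda A$ induces the
Hurewicz homomorphism
$$
h:\pi_k(A,x)\to H_k(\lambda A),\qquad u\mapsto[u].
$$

\begin{theorem}[{\cite{LMW}; \cite[Theorem 22.2.7]{Polygraphs}}]
\label{folk}
Strict $\infty$-categories have a cofibrantly generated model structure in
which every object is fibrant, and in which the weak equivalences between
groupoids are the morphisms described in {\rm (G2)}. The trivial fibrations are
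the morphisms satisfying the same surjectivity conditions with equality in
place of homotopy. The functor $\lambda$ is left Quillen. In particular it takes
weak equivalences between cofibrant objects to quasi-isomorphisms.
\end{theorem}

Fix a functorial trivial fibration $QA\to A$ with $QA$ cofibrant. If $A$ is a
groupoid then so is $QA$, because weak inverses and the cells witnessing them
can be lifted.

\section{The simply connected case}

Call a groupoid $B$ \emph{reduced} if it has one object and one $1$-cell. By
the Eckmann--Hilton argument, $\ast_0$ and $\ast_1$ then agree on $B_k$ for
$k\geq2$, and make it a commutative monoid. We write it additively, with
$B_0=B_1=0$. Sources, targets, identities and compositions are additive. If
$u\ast_jv$ is defined, and $w$ is the $j$-cell along which $u$ and $v$ meet,
then
\begin{equation}\label{sum}
(u\ast_jv)+w=(u+w)\ast_j(w+v)=u+v .
\end{equation}
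The monoids $B_k$ need not be groups, or even cancellative. The next lemma is
our substitute for subtraction.

\begin{lemma}\label{translate}
Let $B$ be reduced, $k\geq2$ and $v\in B_k$. Then $z\mapsto v+z$ is a bijection
from $\pi_k(B)$ to the set of homotopy classes of $k$-cells parallel to $v$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k$ let $v_j$ be the $j$-dimensional source of $v$, so that
$v_1=0$ and $v_k=v$. Regard $v_j$ as a $k$-cell, and let $P_j$ be the set of
homotopy classes of $k$-cells parallel to it. Then $P_1=\pi_k(B)$. For $j<k$ the
map $v_{j+1}\ast_j-:P_j\to P_{j+1}$ is bijective, since it is the map induced on
$\pi_{k-j-1}$ by the equivalence of (G1). Now
$$
v_{j+1}+z=(v_{j+1}\ast_jv_j)+(0\ast_jz)=v_{j+1}\ast_j(v_j+z),
$$
so the composite of these bijections is $z\mapsto v+z$.
\end{proof}

\begin{lemma}\label{reduced}
If $B$ is reduced, then $h:\pi_k(B)\to H_k(\lambda B)$ is an isomorphism for
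all $k\geq1$.
\end{lemma}

\begin{proof}
By (\ref{sum}) we have $(\lambda B)_k=B_k^{gp}/B_{k-1}^{gp}$ for $k\geq 1$. Here
$gp$ denotes group completion, and $B_{k-1}^{gp}$ is embedded by means of
identity cells. This has two consequences.

(i) Every element of $(\lambda B)_k$ is of the form $[u]-[v]$ with $su=sv$.
Indeed any pair $u,v$ may be replaced by $u+sv$, $v+su$.

(ii) If $a,b\in B_k$ satisfy $sa=sb$ and $[a]=[b]$, then $a+w=b+w$ for some
$w\in B_k$. Indeed $a-b\in B_k^{gp}$ is the identity of some
$c\in B_{k-1}^{gp}$, and $c=s(a-b)=0$.

Both sides of $h$ vanish for $k=1$, so let $k\geq2$. Take a cycle $[u]-[v]$ with
$su=sv$. Then $tu$ and $tv$ have the same source and the same class. By (ii),
after adding one identity cell to both $u$ and $v$ we may assume that they are
parallel. Lemma \ref{translate} gives $u\sim v+z$ with $z\in\pi_k(B)$, and our
cycle is homologous to $[z]$. Thus $h$ is surjective.

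Suppose $h(z)=0$, and write $[z]=d([p]-[q])$ with $sp=sq$. By (ii) there is a
$k$-cell $w$ with $tp+w=tq+z+w$. Put $v=tq+w$. Then
$$
v\sim sq+w=sp+w\sim tp+w=v+z,
$$
so $z\sim0$ by Lemma \ref{translate}.
\end{proof}

\begin{lemma}\label{hurewicz}
If $B$ is a cofibrant simply connected groupoid, then
$h:\pi_k(B,x)\to H_k(\lambda B)$ is an isomorphism for every object $x$ and all
$k\geq1$.
\end{lemma}

\begin{proof}
Let $B'\subset B$ consist of $x$, $1_x$, and the higher cells whose
$1$-dimensional source and target are both $1_x$. It is a reduced groupoid, and
the inclusion is an equivalence. By Theorem \ref{folk} the composite
$\lambda QB'\to\lambda B'\to\lambda B$ is a quasi-isomorphism. Hence
$H_k(\lambda B')\to H_k(\lambda B)$ is surjective, and Lemma \ref{reduced} shows
that $h$ is surjective for $B$.

Since $B$ is cofibrant and $B'$ is fibrant, there is also an equivalence
$B\to B'$. The composite $\pi_k(B,x)\to H_k(\lambda B)\to H_k(\lambda B')$ is an
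isomorphism by Lemma \ref{reduced}, so $h$ is injective.
\end{proof}

From now on fix $1\leq n\leq\infty$, and let $\Gpd$ be the category of
$n$-groupoids. When $n=\infty$, the symbol $\tau_{\leq n}$ is to be ignored, and
indices $i\leq n$ are finite. Let $\cC$ be the additive category of complexes of
abelian groups in degrees $0\leq k\leq n$ with $H_1=0$. For a simply connected
$n$-groupoid $B$ put
$$
\widehat B=\tau_{\leq n}QB,\qquad LB=\tau_{\leq n}\lambda QB .
$$
Lemma \ref{hurewicz} applied to $QB$ gives the following statement. No base
point is chosen in it, so it respects group actions on $B$.

\begin{corollary}\label{linearize}
The complex $LB$ belongs to $\cC$ and has $H_0=\zz$. There are equivalences of
$n$-groupoids, natural in $B$,
$$
B\longleftarrow\widehat B\longrightarrow(\nu LB)_1 .
$$
\end{corollary}

\section{Realization functors}

\begin{definition}[{\cite[Definition 3.1]{Simpson}}]\label{realdef}
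A \emph{realization functor} consists of a functor $\Re:\Gpd\to\mathit{Top}$, a
natural map $r:A_0\to\Re(A)$, a natural bijection
$\zeta_0:\pi_0A\to\pi_0\Re(A)$, and natural group isomorphisms
$\zeta_i:\pi_i(A,x)\to\pi_i(\Re(A),r(x))$ for $1\leq i\leq n$. The spaces
$\Re(A)$ are required to have no homotopy above degree $n$.
\end{definition}

The space $\Re(\ast)$ is weakly contractible. By naturality along
$x:\ast\to A$, the class $\zeta_0(x)$ is the component of $r(x)$. It follows that
$\Re$ takes equivalences to weak equivalences, and that it preserves finite
products and connected components up to weak equivalence.

Let $\cS$ be the quasi-category of spaces \cite{Lurie}. Natural transformations
between functors to $\cS$, or to spectra, are understood in the homotopy
coherent sense, functor categories being formed in a larger universe. An
\emph{equivalence of realization functors} is an equivalence
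$\alpha:\Re\to\Re'$ of functors to $\cS$ such that $\alpha_*\zeta_i=\zeta'_i$ for
all $i$. This makes sense because $r(x)$ comes from the contractible space
$\Re(\ast)$, so that $\alpha$ automatically respects base points. Any chain of
natural weak equivalences respecting $r$ and the $\zeta_i$ gives such an
$\alpha$.

\subsection*{Passing to universal covers}

For an object $x$ of an $n$-groupoid $A$, put
$$
\widetilde A_x=A\times_{\Pi A}(\Pi A/x).
$$
Its objects are the arrows $\gamma:y\to x$ of $\Pi A$, and
$\Hom(\gamma,\gamma')$ is the component of $\Hom_A(y,y')$ indexed by
$\gamma'^{-1}\gamma$. So $\widetilde A_x$ is a simply connected $n$-groupoid, with
a preferred object $\tilde x=1_x$, and $\widetilde A_x\to A$ is an isomorphism on
$\pi_i$ for $i\geq2$. The construction is functorial in $x\in\Pi A$ and in $A$,
compatibly with the projections to $A$.

\begin{lemma}\label{pione}
A natural endomorphism of the functor $\pi_1$, from pointed $n$-groupoids to
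groups, is either trivial or the identity.
\end{lemma}

\begin{proof}
Regard groups as groupoids with one object. The morphisms
$A\to\Pi A\leftarrow\pi_1(A,x)$ reduce us to the case of groups. By naturality
along maps from $\zz$, the endomorphism is $g\mapsto g^d$ for a fixed $d$. On a
free group of rank two this is a homomorphism only for $d=0,1$.
\end{proof}

\begin{lemma}\label{cover}
For every realization functor, the natural map
$$
c:\hocolim_{x\in\Pi A}\Re(\widetilde A_x)\longrightarrow\Re(A)
$$
is a weak equivalence.
\end{lemma}

\begin{proof}
The source maps to the classifying space of $\Pi A$, with simply connected
homotopy fibres $\Re(\widetilde A_x)$. Hence $c$ is bijective on $\pi_0$, and on
$\pi_i$ for $i\geq2$. The fundamental group of the source at $x$ is $\pi_1(A,x)$,
and $\zeta_1^{-1}c_*$ is a natural endomorphism of it. By Lemma \ref{pione} it
suffices to find one case where this endomorphism is nontrivial.

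Let $G$ be a group with a noncentral element $g$. Let $J$ be the contractible
$1$-groupoid with objects $0,1$, and let $j_0,j_1:G\to G\times J$ be the two
inclusions. The element $g$ defines a functor $f:G\times J\to G$ such that $fj_0$
is the identity and $fj_1$ is conjugation by $g$. Choose a path from $r(0)$ to
$r(1)$ in $\Re(J)$, and let $\gamma$ be its image in $\Re(G\times J)$.

For any based loop $\ell$ in $\Re(G)$, transport along $\gamma$ takes $j_0\ell$ to
$j_1\ell$ up to homotopy. Indeed this can be checked after applying the
projection $\Re(G\times J)\to\Re(G)$, which is a weak equivalence and takes
$\gamma$ to a loop coming from $\Re(\ast)$. Now apply $f$. By naturality of
$\zeta_1$, the map $\Re(fj_1)$ is not the identity on $\pi_1$, so the loop $f\gamma$
is nontrivial.

Finally, $f|_J$ lifts to the cover $\widetilde G$. Thus $f\gamma$ is the image of
a path in $\Re(\widetilde G)$ whose ends lie in one $G$-orbit. Such a path closes
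up to a loop in the homotopy colimit, and $c$ takes this loop to $f\gamma$.
\end{proof}

For a functor $F$ from $\cC$ to spaces, equipped with a natural bijection
$H_0(C)\cong\pi_0F(C)$, define
$$
F^+(A)=\hocolim_{x\in\Pi A}F(L\widetilde A_x)_1 .
$$
Lemma \ref{cover} and Corollary \ref{linearize} give the following.

\begin{corollary}\label{recover}
Every realization functor admits an equivalence $\Re\simeq(\Re\nu)^+$ of
functors to $\cS$. It is natural in $\Re$, being obtained by applying $\Re$ to
diagrams of groupoids which do not depend on $\Re$.
\end{corollary}

\subsection*{The functors $\Re_e$}

Let $e=(e_i)_{2\leq i\leq n}$ be a sequence of integers, and put $e_0=e_1=1$. For
a complex $C$ in degrees $\leq n$, with cycles $Z_k$, define
$$
(T_eC)_k=(C_k\oplus Z_k)/\{(z,-e_kz):z\in Z_k\},\qquad d(u,z)=(0,du).
$$
The map $z\mapsto(0,z)$ is injective. It identifies the cycles and boundaries of
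$C$ with those of $T_eC$, so $H_k(T_eC)=H_k(C)$ naturally. The extension
$$
0\to Z_k\to(T_eC)_k\to dC_k\to0
$$
is the pushout, along multiplication by $e_k$ on $Z_k$, of the corresponding
extension for $C$. In particular $(T_eC)_0=C_0$.

Put $I=\{0\}\cup\{i:2\leq i\leq n\}$. For $i\geq2$ let $i^-$ be the predecessor
of $i$ in $I$; thus $2^-=0$. For $i\in I$ there is a natural chain map
$\psi_i:\tau_{\geq i}C\to T_eC$, given in degree $i$ by $z\mapsto(0,z)$ and in
degree $k>i$ by $u\mapsto(e_{i+1}\cdots e_{k-1}u,0)$. The relation
$(z,0)=(0,e_kz)$ shows that it commutes with $d$, and that
\begin{equation}\label{psi}
H_k(\psi_i)=e_{i+1}\cdots e_k\quad(k\geq i),\qquad
\psi_{i^-}|_{\tau_{\geq i}C}=e_i\psi_i\quad(i\geq2).
\end{equation}
Empty products are $1$. Now put
$$
\Re_e(A)=\hocolim_{x\in\Pi A}|T_eL\widetilde A_x|_1 .
$$
We use the Bousfield--Kan formula, so that this is an actual functor to
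$\mathit{Top}$.

Choose an object of $Q(\ast)$ once and for all. By functoriality it gives a
natural lift of $\tilde x$ to $Q\widetilde A_x$, hence a $0$-chain of
$L\widetilde A_x$, hence a point $r(x)\in\Re_e(A)$. The space $\Re_e(A)$ maps to
the classifying space of $\Pi A$ with simply connected homotopy fibres
$|T_eL\widetilde A_x|_1$. This gives $\zeta_0$ and $\zeta_1$. For $i\geq2$ we take
$\zeta_i$ to be
$$
\pi_i(A,x)\cong\pi_i(Q\widetilde A_x)\xrightarrow{\ h\ }H_i(L\widetilde A_x)
=H_i(T_eL\widetilde A_x)\cong\pi_i(\Re_e(A),r(x)).
$$
There is no homotopy above degree $n$. Thus $\Re_e$ is a realization functor.

\section{The classification}

\begin{theorem}\label{main}
Let $1\leq n\leq\infty$. Every realization functor $\Re$ for strict
$n$-groupoids is equivalent to $\Re_e$ for exactly one sequence of integers
$e=(e_i)_{2\leq i\leq n}$. The space of equivalences $\Re\to\Re_e$ is
contractible.
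\end{theorem}

We call $e$ the \emph{type} of $\Re$. The theorem will be deduced from its
analogue for complexes. A \emph{linear realization} is a functor $F:\cC\to\cS$
preserving finite products, together with natural isomorphisms
$\zeta_i:H_i(C)\to\pi_iF(C)$ for all $i\geq0$. The base point is given by
$F(0)\simeq\ast$. Equivalences of linear realizations are required to respect
the $\zeta_i$. Examples are $C\mapsto|T_eC|$, and $\Re\nu$ for any realization
functor $\Re$.

\begin{proposition}\label{linear}
To each linear realization $F$ one can attach a sequence of integers
$e(F)=(e_i)_{2\leq i\leq n}$ with the following properties.
\begin{itemize}
\item[(a)] The space of equivalences $F\to F'$ is contractible if
$e(F)=e(F')$, and empty otherwise.
\item[(b)] The sequence attached to $|T_e-|$ is $e$.
\item[(c)] If each $\zeta_i$ is multiplied by a sign $\sigma_i$, with
$\sigma_0=1$, then $e_i$ is multiplied by $\sigma_{i^-}\sigma_i$.
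\end{itemize}
\end{proposition}

\subsection*{Proof of Theorem \ref{main}, assuming Proposition \ref{linear}}

We first show that $e(\Re_e\nu)=e$. Let $A=\nu C$ with $C\in\cC$. The projection
$Q\widetilde A_x\to\nu C$ gives, by adjunction, a chain map
$\epsilon_x:L\widetilde A_x\to C$. These maps are compatible with the arrows of
$\Pi A$ and natural in $C$. Applying $|T_e-|$ we obtain a natural map
\begin{equation}\label{counit}
\Re_e(\nu C)\longrightarrow|T_eC| .
\end{equation}
By adjunction, $\nu(\epsilon_x)$ composed with the unit is the projection.
Therefore (\ref{counit}) takes $r(x)$ to $x$, and for $i\geq 2$ its effect on
$\pi_i$, composed with $\zeta_i$, is the identity of $H_i(C)$. So it is an
equivalence of linear realizations, and $e(\Re_e\nu)=e$ by (a) and (b).

An equivalence of realization functors restricts to one of linear
realizations, so the $\Re_e$ are pairwise inequivalent. It remains to show that
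if $e(\Re\nu)=e(\Re'\nu)$, then the space of equivalences $\Re\to\Re'$ is
contractible.

By (a) there is an equivalence $\beta:\Re\nu\to\Re'\nu$. Corollary \ref{recover}
turns it into an equivalence of functors
$$
\alpha:\Re\simeq(\Re\nu)^+\xrightarrow{\ \beta^+\ }(\Re'\nu)^+\simeq\Re' .
$$
We must check that the natural automorphisms
$\alpha_i=\zeta_i'^{-1}\alpha_*\zeta_i$ of $\pi_i$ are identities. For $i=0$ this
follows by naturality along $\ast\to A$. For $i=1$ it follows from Lemma
\ref{pione}.

Let $i\geq2$. For $C\in\cC$ the components of $\Re\nu C$ and $\Re'\nu C$ are simply
connected, and $\beta$ respects their indexing by $H_0(C)$. So for every
$y\in C_0$ we get an automorphism $\beta_i(C,y)=\zeta_i'^{-1}\beta_*\zeta_i$ of
$\pi_i(\nu C,y)=H_i(C)$, natural in the pair $(C,y)$. It is the identity when
$y=0$. The chain maps
$$
(C,0)\longleftarrow\bigl(C\oplus\zz[0],(0,1)\bigr)\longrightarrow(C,y)
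$$
which restrict to the identity of $C$ show that it is the identity for all $y$.
To compute $\alpha_i$ on $\pi_i(A,x)$ we may assume, by naturality along
$\widetilde A_x\to A$, that $A$ is simply connected. Then, by construction,
$\alpha_i$ is identified with $\beta_i(L\widetilde A_x,y)$ through the equivalences
of Corollary \ref{linearize}, where $y$ comes from a lift of $\tilde x$. Hence
$\alpha_i$ is the identity.

Finally, by the naturality in Corollary \ref{recover}, the construction
$\beta\mapsto\alpha$ is a left homotopy inverse to restriction. The space of
equivalences $\Re\to\Re'$ is therefore a retract of a contractible space.
\qed

\subsection*{Proof of Proposition \ref{linear}}

Since $\cC$ is additive, $\Omega^\infty$ induces an equivalence from
product-preserving functors on $\cC$ with values in connective spectra, to
product-preserving functors on $\cC$ with values in spaces
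\cite[Corollary 2.10]{GGN}. Products here are finite, and we identify connective
spectra with grouplike $E_\infty$-spaces. We may thus regard a linear realization
$F$ as a functor to connective spectra. The bijection $\zeta_0$ is additive,
because addition on both sides is induced by the sum map $C\oplus C\to C$. Note
that $F$ takes quasi-isomorphisms to equivalences.

For $i\in I$ let $W_i(C)$ be the Eilenberg--Mac Lane spectrum of the complex
$\tau_{\geq i}C$.

\medskip
\noindent\emph{Claim.} The space $\Map(W_i,F)$ is equivalent to the discrete set
$\zz$. The map corresponding to $a\in\zz$ induces $a\zeta_i$ on
$\pi_iW_i(C)=H_i(C)$, for every $C$.
\medskip

Indeed, $\Sigma^{-i}W_i$ is connective, and its underlying space is the
realization of the simplicial set
$$
m\mapsto\Hom_{\cC}(D^m,C),\qquad D^m=\tau_{\leq n}\bigl((N\Delta^m)[i]\bigr).
$$
Each $D^m$ lies in $\cC$, all the cosimplicial structure maps are
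quasi-isomorphisms, and $D^0=\zz[i]$. The realization of a simplicial set is the
homotopy colimit of its sets of simplices. So the Yoneda lemma gives
\begin{equation}\label{yoneda}
\begin{split}
\Map(W_i,F)&\simeq\Map(\Sigma^{-i}W_i,\tau_{\geq0}\Sigma^{-i}F)\\
&\simeq\Map\Bigl(\hocolim_{m\in\Delta^{op}}\Hom_{\cC}(D^m,-),\,
\Omega^{\infty+i}F\Bigr)\\
&\simeq\holim_{m\in\Delta}\Omega^{\infty+i}F(D^m)
\simeq\Omega^{\infty+i}F(\zz[i]).
\end{split}
\end{equation}
The last step holds because the diagram consists of equivalences and $\Delta$
has contractible nerve. The last space is discrete, and $\zeta_i$ identifies it
with $\zz$. The resulting integer records the effect of a map on the generator
of $\pi_iW_i(\zz[i])$. Every class in $H_i(C)$ is the image of this generator
under a chain map $\zz[i]\to C$, which proves the claim.

Let $\phi_i:W_i\to F$ correspond to $1$. For $i\geq2$ let
$\iota_i:W_i\to W_{i^-}$ be induced by inclusion. By the claim there is a unique
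integer $e_i$ with
\begin{equation}\label{defe}
\phi_{i^-}\circ\iota_i\simeq e_i\phi_i .
\end{equation}
This defines $e(F)$. It is invariant under equivalence, and (c) is immediate.
For $F=|T_e-|$, the first formula of (\ref{psi}) shows that $\phi_i$ is induced by
$\psi_i$. The second formula then gives (b).

To finish (a), fix a sequence $e$ and let $W_e$ be the cofibre of
$$
\delta:\bigoplus_{i\in I,\,i\geq2}W_i\longrightarrow\bigoplus_{i\in I}W_i ,
$$
where $\delta$ maps $W_i$ to $W_{i^-}$ by $\iota_i$ and to $W_i$ by $-e_i$. Evaluate
at $C$. For $k\notin I$ both sides have $\pi_k=0$. For $k\in I$, the groups $\pi_k$
of the two sides are finite sums of copies of $H_k(C)$, one for each index
$i\leq k$. If we omit the summand $i=k$ of the target, the matrix of $\pi_k\delta$
becomes square and triangular, with identities on the diagonal. Hence
$\pi_k\delta$ is injective, and the summand $i=k$ maps isomorphically to its
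cokernel. Thus $W_k\to W_e$ induces an isomorphism $H_k(C)\cong\pi_kW_e(C)$. This
makes $W_e$ a linear realization.

Now suppose $e(F)=e$. By the claim and (\ref{defe}), $\Map(W_e,F)$ is the fibre
over $0$ of the map of discrete groups
$$
\prod_{i\in I}\zz\longrightarrow\prod_{i\in I,\,i\geq2}\zz,\qquad
(a_i)\longmapsto\bigl(e_i(a_{i^-}-a_i)\bigr).
$$
It is therefore discrete, and the point $(a_i)$ induces $a_k\zeta_k$ on $\pi_k$. So
exactly one point, namely $(1,1,\ldots)$, is an equivalence of linear
realizations. If also $e(F')=e$, the same holds for $F'$, and (a) follows.
\qed

\section{The place of the standard realization}

For $n<\infty$, the standard realization $\Re_{\rm std}(A)$ is the geometric
realization of the multisimplicial nerve of $A$. It is a realization functor; see
\cite{Tamsamani} and \cite[\S3]{Simpson}. We now locate it in our list.

For $1\leq i\leq n$ let $P_i$ be the complex $\zz\xrightarrow{1}\zz$ in degrees
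$i$ and $i-1$. Consider the cartesian square of $n$-groupoids
$$
(\square_i)\qquad
\begin{array}{ccc}
\nu(\zz[i-1])&\longrightarrow&\nu P_i\\
\downarrow&&\downarrow\\
\ast&\longrightarrow&\nu(\zz[i]).
\end{array}
$$

\begin{proposition}\label{standard}
If a realization functor $\Re$ takes all the squares $(\square_i)$ to homotopy
cartesian squares, then all its $e_i$ are $\pm1$. After changing the signs of
some of the $\zeta_i$, it is then equivalent to $\Re_{(1,1,\ldots)}$.
\end{proposition}

\begin{proof}
The Yoneda argument (\ref{yoneda}) for $i=0$ applies equally to the category of
all complexes in degrees $\leq n$. It gives a natural map $\phi:|C|\to\Re\nu C$ on
that category, which restricts to $\Omega^\infty\phi_0$ on $\cC$. This map is an
equivalence for $C=\zz[0]$ and for acyclic $C$. Both functors take
$\zz[i-1]\to P_i\to\zz[i]$ to a fibre sequence with connected base. By induction
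$\phi$ is an equivalence on every $\zz[i]$. By (\ref{defe}) its degree there is
$e_2\cdots e_i$ for $i\geq2$. The last assertion follows from Proposition
\ref{linear}(c) and Theorem \ref{main}.
\end{proof}

A family $(\Re^n)_{n<\infty}$ of realization functors which is \emph{compatible
with looping} in the sense of \cite[Definition 4.1]{Simpson} comes with weak
equivalences $\Re^{n-1}(\Hom_A(x,x))\to\Omega(\Re^n(A),r(x))$, natural in $(A,x)$.

\begin{corollary}
The conclusion of Proposition \ref{standard} holds for $\Re_{\rm std}$, and for
every member of a family compatible with looping.
\end{corollary}

\begin{proof}
The nerve of $\nu C$ is a multisimplicial abelian group. In multidegree
$(m_1,\ldots,m_n)$ it is naturally isomorphic to
$C_0\oplus C_1^{m_1}\oplus C_2^{m_1m_2}\oplus\cdots$, so it is exact in $C$. A short
exact sequence of simplicial abelian groups is a fibre sequence. Taking
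diagonals settles the case of $\Re_{\rm std}$.

For a family compatible with looping we use induction on $i$. Since $\nu P_1$ is
the universal cover of $\nu(\zz[1])$, Lemma \ref{cover} shows that every
realization functor takes $(\square_1)$ to a homotopy cartesian square. For
$i\geq2$, the functor $\Hom(0,0)$ takes $(\square_i)$ to $(\square_{i-1})$. So
$\Omega\Re^n(\square_i)$ is homotopy cartesian by induction. Both
$\Re^n\nu(\zz[i-1])$ and the homotopy pullback are connected, so $\Re^n(\square_i)$
is homotopy cartesian too.
\end{proof}

\section{The homotopy types which are realized}

A \emph{value} of $\Re$ is a space weakly equivalent to some $\Re(A)$. A space is
a value if and only if all its components are, so we consider connected spaces.

Let $G$ be a group. Call a complex $C$ of $\zz G$-modules in degrees $\leq n$
\emph{admissible} if $H_0(C)=\zz$, with trivial action, and $H_1(C)=0$. Let
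$X(G,C)$ be the homotopy quotient of $|C|_1$ by $G$. It has fundamental group $G$
and universal cover equivalent to $|C|_1$.

There is a corresponding construction for groupoids. Let $\mathbf E(G)$ be the
contractible $1$-groupoid with set of objects $G$. If $G$ acts on a simply
connected $n$-groupoid $B$, put $B\quot G=(B\times\mathbf E(G))/G$. Since $G$ acts
freely on the objects of the product, the orbits of cells form an $n$-groupoid.
It is connected with fundamental group $G$, and its universal cover is
equivariantly isomorphic to $B\times\mathbf E(G)$. Put
$$
A(G,C)=(\nu C)_1\quot G .
$$
All the cells of $A(G,C)$ are strictly invertible.

\begin{lemma}\label{models}
Every connected $n$-groupoid is joined by a chain of equivalences to some
$A(G,C)$ with $C$ admissible. If $\Re$ has type $e$, then
$$
\Re(A(G,C))\simeq X(G,T_eC).
$$
\end{lemma}

\begin{proof}
Let $G=\pi_1(A,x)$ act on $B=\widetilde A_x$, so that $B/G=A$. By Corollary
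\ref{linearize} we have morphisms
$A\leftarrow\widehat B\quot G\to A(G,LB)$. They are isomorphisms on $\pi_1$ and
equivalences on universal covers, hence equivalences.

By Lemma \ref{cover}, $\Re(A(G,C))$ is the homotopy quotient by $G$ of
$\Re((\nu C)_1\times\mathbf E(G))\simeq(\Re\nu C)_1$. The equivalence
$\Re\nu\simeq|T_e-|$ given by Theorem \ref{main} and (\ref{counit}) is natural, so
it identifies this homotopy quotient with $X(G,T_eC)$.
\end{proof}

Say that a complex $D$ of $\zz G$-modules is \emph{$e$-divisible} if, for each
$2\leq k\leq n$, the class of the extension
$$
0\to Z_k\to D_k\to dD_k\to0
$$
lies in $e_k\cdot\Ext^1_{\zz G}(dD_k,Z_k)$. For $e_k=\pm1$ this is no condition,
and for $e_k=0$ it says that the extension splits.

\begin{theorem}\label{image}
Let $\Re$ be a realization functor of type $e$. Let $X$ be a connected CW complex
with fundamental group $G$ and universal cover $\widetilde X$. Then $X$ is a value
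of $\Re$ if and only if there are an $e$-divisible admissible complex $D$ and a
$G$-equivariant chain map $N\,{\rm Sing}(\widetilde X)\to D$, inducing the identity
on $H_0=\zz$, such that the composites
$$
\pi_i(\widetilde X)\longrightarrow H_i(\widetilde X)\longrightarrow H_i(D)
$$
are isomorphisms for all $i\geq2$.
\end{theorem}

\begin{proof}
Every $T_eC$ is $e$-divisible. Conversely, let $D$ be $e$-divisible. For $k\geq 2$
choose an extension $C_k$ of $dD_k$ by $Z_k$ whose class, multiplied by $e_k$, is
that of $D_k$. Put $C_k=D_k$ for $k\leq1$. The maps
$C_k\to dD_k\subset Z_{k-1}\subset C_{k-1}$ make $C$ a complex with $T_eC\cong D$. By
Lemma \ref{models}, the connected values of $\Re$ are therefore the spaces
$X(G,D)$ with $D$ admissible and $e$-divisible.

Let $Y$ be the Kan complex whose geometric realization is $|D|_1$. Since $G$ acts
freely on ${\rm Sing}(\widetilde X)$, there is a weak equivalence $X\simeq X(G,D)$
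inducing the identity of $G$ if and only if there is an equivariant weak
equivalence ${\rm Sing}(\widetilde X)\to Y$. By the Dold--Kan adjunction,
equivariant maps ${\rm Sing}(\widetilde X)\to Y$ are the same as equivariant chain
maps inducing the identity on $H_0$. The effect of such a map on $\pi_i$ is the
displayed composite.
\end{proof}

Part (a) of the next corollary contains \cite[Proposition 5.1]{Simpson}. For
strict inverses and simply connected groupoids it is the theorem of \cite{Ara}.
Part (c) is an exact converse to Simpson's obstruction.

\begin{corollary}\label{examples}
Let $\Re$ have type $e$.
\begin{itemize}
\item[(a)] The universal cover of a connected value of $\Re$ is weakly equivalent
to a product of Eilenberg--Mac Lane spaces. Every simply connected $n$-type of
this form is a value.
\item[(b)] Let $X$ be connected, with homotopy groups $\pi_1=G$ and $\pi_j=M$ only,
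where $2\leq j\leq n$. Then $X$ is a value of $\Re$ if and only if its Postnikov
invariant in $H^{j+1}(G;M)$ is divisible by $e_2e_3\cdots e_j$.
\item[(c)] For $n=3$, a connected $3$-type is a value of some realization functor
if and only if composition with the Hopf map, $\pi_2\to\pi_3$, is zero.
\end{itemize}
\end{corollary}

\begin{proof}
(a) A complex of abelian groups is quasi-isomorphic to its homology, and a
complex with zero differential is $e$-divisible for every $e$.

(b) An admissible complex $C$ whose only homology is $\zz$ in degree $0$ and $M$
in degree $j$ is the homotopy fibre of a map $\kappa(C):\zz\to M[j+1]$ in the
derived category of $\zz G$. Every element of
$\Ext^{j+1}_{\zz G}(\zz,M)=H^{j+1}(G;M)$ occurs as $\kappa(C)$. Applying $|-|$ and
taking homotopy quotients shows that $\kappa(C)$ is, up to sign, the Postnikov
invariant of $X(G,C)$. By (\ref{psi}), the equivariant map $\psi_0:C\to T_eC$ is the
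identity on $H_0$ and multiplication by $e_2\cdots e_j$ on $H_j$. Hence
$\kappa(T_eC)=e_2\cdots e_j\,\kappa(C)$, and we conclude by Lemma \ref{models}.

(c) The condition is necessary by (a). If it holds, Whitehead's exact sequence
$\Gamma(\pi_2)\to\pi_3\to H_3(\widetilde X)\to0$ \cite{Whitehead} shows that the
Hurewicz map of $\widetilde X$ is an isomorphism in degree $3$, as it is in degree
$2$. Apply Theorem \ref{image} with $e=(1,1)$ and
$D=\tau_{\leq3}N\,{\rm Sing}(\widetilde X)$.
\end{proof}

We can now read off each $e_i$, up to sign, from the values of $\Re$. Let $\omega$
generate $H^2(S^1\times S^1;\zz)$, and let $u$ be the fundamental class of
$K(\zz,i-1)$. For $2\leq i\leq n$ and $m\in\zz$, let $X_{i,m}$ be the homotopy fibre
of
$$
m\,\omega\times u:\ S^1\times S^1\times K(\zz,i-1)\longrightarrow K(\zz,i+1).
$$

\begin{theorem}\label{compare}
Let $\Re$ and $\Re'$ be realization functors of types $e$ and $e'$.
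\begin{itemize}
\item[(a)] $X_{i,m}$ is a value of $\Re$ if and only if $e_i$ divides $m$.
\item[(b)] Every value of $\Re$ is a value of $\Re'$ if and only if $e'_i$ divides
$e_i$ for all $i$.
\item[(c)] $\Re$ and $\Re'$ have the same values if and only if $e_i=\pm e'_i$ for all
$i$, and this holds if and only if they are equivalent as functors to $\cS$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For $i=2$ this is Corollary \ref{examples}(b) with $G=\zz^3$. Let $i\geq3$ and
$G=\zz^2$.

The homotopy type of $X_{i,m}$ determines $|m|$. Indeed, the defining fibration
gives an exact sequence
$$
H_{i+1}\bigl(S^1\times S^1\times K(\zz,i-1)\bigr)\longrightarrow
\pi_i(X_{i,m})=\zz\longrightarrow H_i(X_{i,m}),
$$
in which the first map is evaluation of $m\,\omega\times u$. So the kernel of the
Hurewicz map is $m\zz$.

If $X(G,T_eC)\simeq X_{i,m}$, then $C$ has homology $\zz$, with trivial action, in
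degrees $0$, $i-1$ and $i$, and no other homology. Consider any complex $C$ with
this homology. We have $\Ext^k_{\zz G}(\zz,\zz)=0$ for $k\geq3$, so $C$ is isomorphic
to $\zz\oplus\tau_{\geq i-1}C$ in the derived category. The second summand is the
homotopy fibre of a map
$$
m(C)\,\omega:\zz[i-1]\to\zz[i+1],\qquad
\Ext^2_{\zz G}(\zz,\zz)=\zz\omega,
$$
and every integer occurs as $m(C)$. On the cohomology of a space over $BG$,
composition with this map is cup product with $\pm m(C)\omega$. Hence
$X(G,C)\simeq X_{i,m(C)}$. The map $\psi_{i-1}$ is the identity on $H_{i-1}$ and
multiplication by $e_i$ on $H_i$, so $m(T_eC)=e_i\,m(C)$. Now (a) follows from Lemma
\ref{models}.

(b) If $e'_i$ divides $e_i$ for all $i$, then an $e$-divisible complex is
$e'$-divisible, and Theorem \ref{image} applies. For the converse, apply (a) to the
spaces $X_{i,e_i}$.

(c) Equivalent functors have the same values. If the values are the same, then
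$e_i=\pm e'_i$ by (b). In that case Proposition \ref{linear}(c) lets us change the
signs of the $\zeta_i$ so that $e=e'$, and Theorem \ref{main} gives an equivalence.
\end{proof}

In particular, the spaces realized by \emph{some} realization functor are the
values of $\Re_{(1,1,\ldots)}$. The spaces realized by \emph{all} of them are the
values of $\Re_{(0,0,\ldots)}$. A $(0,0,\ldots)$-divisible admissible complex maps
quasi-isomorphically to its homology. So the connected spaces of the second kind
are the homotopy quotients by $G$ of the products $\prod_{2\leq i\leq n}K(M_i,i)$,
where the $M_i$ are $\zz G$-modules.

\section{A remark on functors without the axioms}

Simpson's conclusion that the functor of \cite{KV} is not an equivalence of
homotopy categories \cite[Corollary 5.2]{Simpson} assumes that this functor
satisfies Definition \ref{realdef}. In fact no assumption is needed. Let $\Ho(\Gpd)$
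be the localization of $\Gpd$ at the equivalences, and write $[-,-]$ for sets of
morphisms in a homotopy category.

Equivalences are stable under finite products, so finite products of groupoids are
also products in $\Ho(\Gpd)$. Let $B$ be simply connected. By translation,
$(\nu LB)_1$ is isomorphic to the component of $0$ in $\nu LB$. Since $LB$ is
quasi-isomorphic to its homology, Corollary \ref{linearize} gives
\begin{equation}\label{split}
B\cong\nu\Bigl(\bigoplus_{i\geq2}\pi_i(B)[i]\Bigr)\qquad\text{in }\Ho(\Gpd).
\end{equation}
In particular $B$ admits the structure of a group object in $\Ho(\Gpd)$.

\begin{theorem}\label{noequiv}
For $3\leq n\leq\infty$, the category $\Ho(\Gpd)$ is not equivalent to the homotopy
category of $n$-types.
\end{theorem}

\begin{proof}
Let $S$ be the group $\zz$, regarded as a groupoid with one object. The functor
$\Pi$ is left adjoint to the inclusion of $1$-groupoids. Both functors preserve
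equivalences, so the adjunction passes to homotopy categories. Hence $[\ast,S]$ is a
point and $[S,S]$ is the multiplicative monoid $\zz$. The only idempotents of this
monoid are the identity and the constant map.

Suppose that $[S,A]$ is a point. Then $A$ is nonempty and connected. By Lemma
\ref{models} we may assume that its $1$-cells are strictly invertible, so that each
element of $\pi_1(A,x)$ comes from a morphism $S\to A$. Applying $\Pi$ shows that
$\pi_1(A,x)$ is trivial. By (\ref{split}), $A$ is a group object.

If the two categories were equivalent, $S$ would therefore correspond to a
connected $n$-type $T$ with two properties: its only nonconstant idempotent is the
identity, and every $n$-type $Y$ for which $[T,Y]$ is a point is a group object.
The $1$-type $S^1\vee S^1$ is not a group object, since its fundamental group is not
abelian. So there is a nontrivial homomorphism from $\pi_1T$ to a free group, and
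hence a surjection $\pi_1T\to\zz$. This makes $S^1$ a homotopy retract of $T$, and the
first property gives $T\simeq S^1$. By the second property the $n$-type of $S^2$ is
a group object. This is false, because the Whitehead square of the generator of
$\pi_2(S^2)$ is nonzero in $\pi_3(S^2)$.
\end{proof}

For the nonexistence theorem itself, the naturality of the $\zeta_i$ can be
replaced by invariance under equivalences.

\begin{proposition}
Let $\Phi:\Ho(\Gpd)\to\Ho(\mathit{Top})$ be a functor. Assume that $\Phi(A)$ is
connected exactly when $A$ is, and that its homotopy groups are then abstractly
isomorphic to those of $A$. Then every simply connected value of $\Phi$ with
finitely generated homotopy groups is a product of Eilenberg--Mac Lane spaces. In
particular, for $n\geq3$ the $n$-type of $S^2$ is not a value.
\end{proposition}

\begin{proof}
Let $\Phi(B)$ be such a value, so that $B$ is simply connected. By (\ref{split}),
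$B^{(i)}=\nu(\pi_i(B)[i])$ is a retract of $B$. The map
$\pi_i\Phi(B)\to\pi_i\Phi(B^{(i)})$ is thus a surjection between isomorphic finitely
generated abelian groups, hence an isomorphism. Each $\Phi(B^{(i)})$ is an
Eilenberg--Mac Lane space, and $\Phi(B)\to\prod_i\Phi(B^{(i)})$ is a weak equivalence.
\end{proof}

\section{Conclusion}

Simpson's axioms leave free exactly one integer in each dimension $i\geq2$.
Requiring the functor to preserve the squares $(\square_i)$, or to be compatible
with looping, removes this freedom up to signs. Every other choice of the integers
loses some homotopy types and gains none.

The same classification holds for realization functors defined only on groupoids
with strict inverses, which is the setting of \cite{Ara}. One takes $Q$ in the model
structure of \cite{AraMetayer}, whose weak equivalences and fibrations are those of
the underlying $\infty$-categories. Then $\nu$ is still right Quillen, every groupoid
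constructed in our proofs has strict inverses, and the arguments are unchanged.

We have not examined whether the particular construction of \cite{KV} satisfies the
axioms. If it does, it is one of the $\Re_e$, and Theorem \ref{noequiv} applies in
either case. Strict identities are used from formula (\ref{sum}) onwards, so our
results say nothing about the conjectures on weak units at the end of
\cite{Simpson}; for those see \cite{Henry}.

\begin{thebibliography}{99}

\bibitem{Ara} D. Ara, Sur les types d'homotopie mod\'elis\'es par les
$\infty$-groupo\"{\i}des stricts, \emph{Theory Appl. Categ.} 28 (2013);
arXiv:1206.2945.

\bibitem{Polygraphs} D. Ara, A. Burroni, Y. Guiraud, P. Malbos, F. M\'etayer,
S. Mimram, \emph{Polygraphs: From Rewriting to Higher Categories},
arXiv:2312.00429.

\bibitem{AraMetayer} D. Ara, F. M\'etayer, The Brown--Golasi\'nski model structure on
strict $\infty$-groupoids revisited, \emph{Homology Homotopy Appl.} 13 (2011);
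arXiv:1010.2599.

\bibitem{Bourn} D. Bourn, Another denormalization theorem for abelian chain
complexes, \emph{J. Pure Appl. Algebra} 66 (1990).

\bibitem{BH} R. Brown, P. J. Higgins, The classifying space of a crossed complex,
\emph{Math. Proc. Cambridge Philos. Soc.} 110 (1991).

\bibitem{GGN} D. Gepner, M. Groth, T. Nikolaus, Universality of multiplicative
infinite loop space machines, \emph{Algebr. Geom. Topol.} 15 (2015);
arXiv:1305.4550.

\bibitem{Guetta} L. Guetta, Homology of categories via polygraphic resolutions,
\emph{J. Pure Appl. Algebra} 225 (2021); arXiv:2003.10734.

\bibitem{Henry} S. Henry, Regular polygraphs and the Simpson conjecture,
arXiv:1807.02627.

\bibitem{KV} M. Kapranov, V. Voevodsky, $\infty$-groupoids and homotopy types,
\emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 32 (1991).

\bibitem{LMW} Y. Lafont, F. M\'etayer, K. Worytkiewicz, A folk model structure on
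omega-cat, \emph{Adv. Math.} 224 (2010); arXiv:0712.0617.

\bibitem{Lurie} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170,
Princeton University Press, 2009.

\bibitem{Pstragowski} P. Pstr\c{a}gowski, Synthetic spectra and the cellular motivic
category, \emph{Invent. Math.} 232 (2023).

\bibitem{Simpson} C. Simpson, Homotopy types of strict $3$-groupoids,
arXiv:math/9810059.

\bibitem{Steiner} R. Steiner, Omega-categories and chain complexes,
\emph{Homology Homotopy Appl.} 6 (2004).

\bibitem{Strong} K. Strong, Strictification of $\infty$-groupoids is comonadic,
arXiv:2405.04780.

\bibitem{Tamsamani} Z. Tamsamani, Sur des notions de $n$-cat\'egorie et
$n$-groupo\"{\i}de non strictes via des ensembles multi-simpliciaux,
\emph{$K$-Theory} 16 (1999); arXiv:alg-geom/9512006.

\bibitem{Whitehead} J. H. C. Whitehead, A certain exact sequence,
\emph{Ann. of Math.} 52 (1950).

\end{thebibliography}

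\end{document}
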